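\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

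\title{Gaussian Optimal Transport by Extension of Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yun and Zemel proved that, of any two Gaussian measures on a separable Hilbert space, at least one is carried to the other by an optimal transport map. They also determined when a linear optimal map exists in a prescribed direction, and found all such maps. We give a short proof of these results in their full generality. Linear transport maps correspond to isometries from the support of the target into the support of the source. Such a map is optimal exactly when its isometry matches the left and right singular vectors of the product of the square roots of the covariances. What remains to be chosen is an isometry between two orthogonal complements, and of two Hilbert spaces one always embeds in the other. The original block formula follows by rewriting this solution.
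\end{abstract}

\section{Introduction}

For the quadratic cost on $\mathbb{R}^n$, Brenier's theorem \cite{Brenier} provides an optimal transport map whenever the source measure has a density. Centered Gaussian measures $N(0,\A)$ and $N(0,\B)$ are among the few pairs for which this map is explicit: if $\A$ is invertible, it equals $\A^{-1/2}(\A^{1/2}\B\A^{1/2})^{1/2}\A^{-1/2}$ \cite{DL,OP,BJL}. Suitably interpreted, the formula remains valid on a Hilbert space when the null space of $\A$ is contained in that of $\B$ \cite{CMT,MPZ}. A general pair of covariances presents two obstacles.
\begin{enumerate}
\item \textbf{Degeneracy:} The target may vary in directions that are orthogonal to the support of the source. Optimal maps may then be absent, or there may be many.
\item \textbf{Infinite rank:} Optimal maps may be unbounded, and the ranks of $\A$ and $\B$ no longer decide in which direction a linear one exists.
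\end{enumerate}
Yun and Zemel \cite{YZ} overcame both obstacles by developing a Schur complement for covariance operators and solving a system of block operator equations. We show that their theorem can be read off from one singular value decomposition.

\subsection{Contribution}

Let $\A,\B$ be covariance operators on a real separable Hilbert space $\cH$. The least value of $\E\|X-Y\|^2$ over all couplings of $X\sim N(0,\A)$ and $Y\sim N(0,\B)$ is \cite{Gelbrich}
\begin{equation}\label{eq:W2}
\mathcal{W}_2^2(\A,\B)=\tr\A+\tr\B-2\tr[(\A^{1/2}\B\A^{1/2})^{1/2}].
\end{equation}
As in \cite{YZ}, a linear transport map is specified by its values on the range $\cR(\A^{1/2})$, where it is called a \emph{pre-pushforward}. We write $\A\leadsto\B$ if an optimal one exists (Definition~\ref{def:pre}).

\paragraph{Reachability in One Direction}
We reprove the main result of \cite{YZ}, which consists of Theorem~6.5 and Corollary~6.6 there. It states that $\A\leadsto\B$ if and only if\footnote{This is the inequality of \cite[Theorem 6.5]{YZ}. In the introduction of that paper, $\cN(\A)$ and $\overline{\cR(\A)}$ appear interchanged.}
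\begin{equation}\label{eq:dim}
\dim[\cR(\B^{1/2})\cap\cN(\A)]\le\dim[\cN(\B^{1/2}\A^{1/2})\cap\overline{\cR(\A)}],
\end{equation}
that every optimal pre-pushforward has the block form \eqref{eq:block} below, and that at least one of $\A\leadsto\B$ and $\B\leadsto\A$ holds. We also prove \eqref{eq:W2} and the passage from pre-pushforwards to Borel maps. The reduction of the Kantorovich problem to the Monge problem therefore rests on textbook facts alone.

\paragraph{Isometries in Place of Block Equations}
The proof is a change of unknown. A linear map $\m T$ transports $\A$ to $\B$ exactly when
\[
(\m T\A^{1/2})^*=\m V\B^{1/2}\quad\text{for an isometry}\quad \m V:\overline{\cR(\B)}\to\overline{\cR(\A)}.
\]
If $\sum_i\sigma_i f_i\otimes e_i$ is the singular value decomposition of $\B^{1/2}\A^{1/2}$, the cost of $\m T$ is a constant minus $2\sum_i\sigma_i\ip{\m Vf_i}{e_i}$. So $\m T$ is optimal exactly when $\m Vf_i=e_i$ for all $i$, and \eqref{eq:dim} says that there is room to extend $f_i\mapsto e_i$ to an isometry.

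The proof in \cite{YZ} first establishes several representations of the Schur complement (Lemma~2.4) and settles the injective case (Proposition~6.3). It then proves necessity by constructing an injection, sufficiency by solving the block equations, and the alternative by a cycle of four dimension inequalities. Here a single bijection gives necessity, sufficiency and all solutions, and the alternative follows from its symmetry in $\A$ and $\B$. There are no cases to distinguish. Pseudoinverses and the Schur complement appear only at the end, when we translate the answer into the notation of \cite{YZ}.

\paragraph{Relation to Earlier Work}
We know of no proof of the Hilbert space theorem other than the original one, but the tools used here are classical. Maximizing a trace by a polar factor underlies Uhlmann's theorem \cite{Uhlmann} and the Procrustes form of \eqref{eq:W2} \cite{BJL,MPZ}. That a polar factor extends to an isometry or a co-isometry is standard \cite{Halmos}; see Hou and Qi \cite{HQ} for this fact in the context of Uhlmann's theorem. The description of couplings by contractions is due to Baker \cite{Baker}, and Yun \cite{Yun} uses it for entropic transport. The product $\m T\A^{1/2}$ is already a basic object in \cite{YZ}.

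The closest precedents are finite-dimensional. Thanwerdas and Pennec \cite{TP} parametrize the geodesics between covariance matrices of ranks $k$ and $l$ by contractions of size $(k-r)\times(l-r)$, where $r=\rk(\A\B)$, and show that the isometric parameters give geodesics of least rank. Their parameter plays the role of our $\m Z$ below. Gunasingam and Wong \cite[Section 2.2]{GW} give matrix versions of Lemma~\ref{lem:trace} and Proposition~\ref{prop:coupling}. What we add is the identification of pre-pushforwards with isometries \emph{between the two supports}, which reduces the theorem to these tools. The restriction to the supports is essential. On all of $\mathbb{R}^n$ an orthogonal maximizer always exists, whether or not there is a transport map.

\medskip
Section~\ref{sec:prelim} contains two elementary lemmas. Section~\ref{sec:prob} relates operators to couplings and Borel maps; its results are known, and proofs are included for completeness. Section~\ref{sec:reach} proves the theorem and derives the block formula.

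\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The space $\cH$ may have finite or infinite dimension, and dimensions take values in $\{0,1,\dots,\infty\}$. We write $\cR(\cdot)$ for the range, $\cN(\cdot)$ for the null space, $\m\Pi_{\mathcal V}$ for the orthogonal projection onto a closed subspace $\mathcal V$, and $(f\otimes e)h=\ip{e}{h}f$. A \emph{covariance operator} is a self-adjoint, semi-positive definite (s.p.d.) operator of trace class. These are exactly the covariances of Gaussian measures on $\cH$ \cite{Bogachev}.

We fix two covariance operators $\A,\B$ and set
\[
\cH_{\A}:=\overline{\cR(\A)}=\overline{\cR(\A^{1/2})}=\cN(\A)^\perp,
\]
and likewise $\cH_{\B}$. An \emph{isometry} is a norm-preserving linear map, not necessarily onto, and a \emph{contraction} is a linear map of norm at most one. A bounded operator defined on a closed subspace is extended by zero on the orthogonal complement whenever a formula requires it.

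\subsection{Isometric Factorization}

The first lemma is the construction behind the polar decomposition. It is also the equality case of the factorization of Douglas \cite{Douglas}.

\begin{lemma}\label{lem:factor}
Let $\m P:\mathcal K\to\mathcal K_1$ and $\m Q:\mathcal K\to\mathcal K_2$ be bounded operators between Hilbert spaces. Then $\m Q^*\m Q=\m P^*\m P$ if and only if $\m Q=\m V\m P$ for an isometry $\m V:\overline{\cR(\m P)}\to\mathcal K_2$. This isometry is unique, and its range is $\overline{\cR(\m Q)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
The identity $\m Q^*\m Q=\m P^*\m P$ means that $\|\m Qh\|=\|\m Ph\|$ for all $h$. This holds exactly when $\m Ph\mapsto\m Qh$ is a well-defined isometry of $\cR(\m P)$ onto $\cR(\m Q)$. Such an isometry extends uniquely to the closures.
\end{proof}

\subsection{Defect Spaces}

The operator $\m K:=\B^{1/2}\A^{1/2}$ is a product of Hilbert--Schmidt operators, so it is of trace class. Fix a singular value decomposition
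\begin{equation}\label{eq:svd}
\m K=\sum_{i\in I}\sigma_i\,f_i\otimes e_i,\qquad \sigma_i>0,\qquad
\sum_{i\in I}\sigma_i=\tr[(\A^{1/2}\B\A^{1/2})^{1/2}],
\end{equation}
where $I$ is countable and possibly empty. The orthonormal vectors $e_i=\m K^*f_i/\sigma_i$ lie in $\cH_{\A}$, and the orthonormal vectors $f_i=\m Ke_i/\sigma_i$ lie in $\cH_{\B}$.

\begin{definition}[Defect Spaces]\label{def:defect}
The \emph{defect spaces} of the pair $(\A,\B)$ are
\[
\cE:=\cH_{\A}\cap\cN(\B^{1/2}\A^{1/2}),\qquad
\cF:=\cH_{\B}\cap\cN(\A^{1/2}\B^{1/2}).
\]
\end{definition}

By \eqref{eq:svd}, we have orthogonal decompositions
\begin{equation}\label{eq:split}
\cH_{\A}=\overline{\operatorname{span}}\{e_i\}\oplus\cE,\qquad
\cH_{\B}=\overline{\operatorname{span}}\{f_i\}\oplus\cF.
\end{equation}
Let $\m W$ be the isometry between the first summands given by $\m Wf_i=e_i$. For a bounded operator $\m Z:\cF\to\cE$, the sum $\m W+\m Z:\cH_{\B}\to\cH_{\A}$ respects \eqref{eq:split}. It is therefore a contraction exactly when $\m Z$ is a contraction, and an isometry exactly when $\m Z$ is an isometry.

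\begin{lemma}\label{lem:trace}
Every contraction $\m C:\cH_{\B}\to\cH_{\A}$ satisfies $\tr(\m C\m K)\le\sum_i\sigma_i$. Equality holds if and only if $\m C=\m W+\m Z$ for a contraction $\m Z:\cF\to\cE$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
We have $\tr(\m C\m K)=\sum_i\sigma_i\ip{\m Cf_i}{e_i}$, and each inner product is at most $1$. All of them equal $1$ if $\m C=\m W+\m Z$. Conversely, if all of them equal $1$, the equality case of the Cauchy--Schwarz inequality gives $\m Cf_i=e_i$ and $\m C^*e_i=f_i$. For $f\in\cF$ we then have $\ip{\m Cf}{e_i}=\ip{f}{f_i}=0$, so $\m Z:=\m C|_{\cF}$ takes values in $\cE$.
\end{proof}

\section{Couplings and Pushforwards}\label{sec:prob}

\subsection{Optimal Couplings}

Couplings are not assumed to be jointly Gaussian. The following argument combines Baker's factorization \cite{Baker} with Lemma~\ref{lem:trace}.

\begin{proposition}[Kantorovich Problem]\label{prop:coupling}
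Formula \eqref{eq:W2} holds. The cross-covariances $\E[X\otimes Y]$ of the optimal couplings are exactly the operators $\A^{1/2}(\m W+\m Z)\B^{1/2}$, where $\m Z:\cF\to\cE$ is a contraction.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Given a coupling $(X,Y)$, define $\m Q_X,\m Q_Y:\cH\to L_2(\mathbb P)$ by $\m Q_Xh=\ip{X}{h}$ and $\m Q_Yh=\ip{Y}{h}$. Then $\m Q_X^*\m Q_X=\A$ and $\m Q_Y^*\m Q_Y=\B$. By Lemma~\ref{lem:factor}, $\m Q_X=\m V_X\A^{1/2}$ and $\m Q_Y=\m V_Y\B^{1/2}$ for isometries $\m V_X$ on $\cH_{\A}$ and $\m V_Y$ on $\cH_{\B}$. The contraction $\m C:=\m V_X^*\m V_Y:\cH_{\B}\to\cH_{\A}$ satisfies
\[
\E[X\otimes Y]=\m Q_X^*\m Q_Y=\A^{1/2}\m C\B^{1/2},
\qquad\text{so}\qquad
\E\|X-Y\|^2=\tr\A+\tr\B-2\tr(\m C\m K).
\]
Every contraction $\m C:\cH_{\B}\to\cH_{\A}$ arises from a Gaussian coupling, because
\[
\begin{pmatrix}\A^{1/2}&\m 0\\ \m 0&\B^{1/2}\end{pmatrix}
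\begin{pmatrix}\m I&\m C\\ \m C^*&\m I\end{pmatrix}
\begin{pmatrix}\A^{1/2}&\m 0\\ \m 0&\B^{1/2}\end{pmatrix}
\]
is a covariance operator on $\cH\times\cH$. Both claims now follow from Lemma~\ref{lem:trace}.
\end{proof}

\subsection{Pre-pushforwards}

The next definition is that of \cite[Definition 6.1]{YZ}.

\begin{definition}[Reachability]\label{def:pre}
A linear map $\m T:\cR(\A^{1/2})\to\cH$ is a \emph{pre-pushforward} from $\A$ to $\B$ if
\begin{equation}\label{eq:transport}
(\m T\A^{1/2})(\m T\A^{1/2})^*=\B.
\end{equation}
It is \emph{optimal} if, in addition,
\begin{equation}\label{eq:optimal}
\tr(\A^{1/2}\m T\A^{1/2})=\tr[(\A^{1/2}\B\A^{1/2})^{1/2}].
\end{equation}
We write $\A\leadsto\B$ when an optimal pre-pushforward exists.
\end{definition}

The map $\m T$ need not be bounded or closable. However, \eqref{eq:transport} requires both $\m T\A^{1/2}$ and its adjoint to be defined on all of $\cH$. Hence $\m T\A^{1/2}$ is bounded by the closed graph theorem, and it is Hilbert--Schmidt because $\tr\B<\infty$.

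The domain $\cR(\A^{1/2})$ may be a null set for $N(0,\A)$. A transport map is obtained from $\m T$ by the usual measurable linear extension; see \cite{Bogachev} and \cite[Theorem 5.5]{YZ}.

\begin{proposition}[Extension]\label{prop:extension}
Every pre-pushforward $\m T$ from $\A$ to $\B$ extends to a Borel linear map $\tilde{\m T}$, defined on a Borel subspace of full $N(0,\A)$-measure, that pushes $N(0,\A)$ forward to $N(0,\B)$. For $X\sim N(0,\A)$, the coupling $(X,\tilde{\m T}X)$ is optimal if and only if $\m T$ is optimal.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
Put $\m M:=\m T\A^{1/2}$, which vanishes on $\cN(\A)$. Let $(u_k)$ be an orthonormal basis of $\cH_{\A}$ with $\A u_k=\lambda_ku_k$ and $\lambda_k>0$. Define
\[
\tilde{\m T}x:=\sum_k\ip{x}{u_k}\m Tu_k
\]
on the Borel subspace of those $x\in\cH_{\A}$ for which the series converges. This map is linear and Borel. At $x=\A^{1/2}h$ the series is $\sum_k\ip{h}{u_k}\m Mu_k=\m Mh=\m Tx$, so $\tilde{\m T}$ extends $\m T$.

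Write $X=\sum_k\xi_k\A^{1/2}u_k$, where the $\xi_k=\lambda_k^{-1/2}\ip{X}{u_k}$ are independent standard normal variables. At $x=X$ the series is $\sum_k\xi_k\m Mu_k$, and $\sum_k\|\m Mu_k\|^2=\tr\B<\infty$. Its partial sums form an $L_2$-bounded martingale in $\cH$, so they converge almost surely and in $L_2$. The limit $\tilde{\m T}X$ is centered Gaussian with covariance $\m M\m M^*=\B$, and
\[
\E\ip{X}{\tilde{\m T}X}=\sum_k\ip{\A^{1/2}u_k}{\m Mu_k}=\tr(\A^{1/2}\m T\A^{1/2}).
\]
The last claim follows by comparing \eqref{eq:W2} with \eqref{eq:optimal}.
\end{proof}

\section{Reachability}\label{sec:reach}

\subsection{Existence and Parametrization}

\begin{theorem}[Reachability]\label{thm:main}
Let $\A,\B$ be covariance operators on $\cH$. The formula
\begin{equation}\label{eq:param}
\m T\A^{1/2}=\B^{1/2}(\m W+\m Z)^*
\end{equation}
defines a bijection between the isometries $\m Z:\cF\to\cE$ and the optimal pre-pushforwards $\m T$ from $\A$ to $\B$. Consequently, $\A\leadsto\B$ if and only if $\dim\cF\le\dim\cE$, and this inequality is \eqref{eq:dim}.
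\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Setting $\m M=\m T\A^{1/2}$ identifies the linear maps $\m T:\cR(\A^{1/2})\to\cH$ with the linear maps $\m M:\cH\to\cH$ that vanish on $\cN(\A)$. A bounded $\m M$ vanishes on $\cN(\A)$ exactly when $\m M^*$ takes values in $\cH_{\A}$. By Lemma~\ref{lem:factor} with $\m P=\B^{1/2}$ and $\m Q=\m M^*$, the solutions of \eqref{eq:transport} thus correspond bijectively to the isometries $\m V:\cH_{\B}\to\cH_{\A}$, through $\m M^*=\m V\B^{1/2}$. Under this correspondence,
\[
\tr(\A^{1/2}\m T\A^{1/2})=\tr(\m M^*\A^{1/2})=\tr(\m V\m K).
\]
By Lemma~\ref{lem:trace}, condition \eqref{eq:optimal} holds exactly when $\m V=\m W+\m Z$ for an isometry $\m Z:\cF\to\cE$. Such an isometry exists if and only if $\dim\cF\le\dim\cE$.

The right side of \eqref{eq:dim} is $\dim\cE$ by definition. The left side is $\dim\cF$, because $\B^{1/2}:\cH_{\B}\to\cR(\B^{1/2})$ is a linear bijection under which $\cF$ is the preimage of $\cR(\B^{1/2})\cap\cN(\A)$.
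\end{proof}

\begin{corollary}[Reduction to the Monge Problem]\label{cor:monge}
At least one of $\A\leadsto\B$ and $\B\leadsto\A$ holds. Hence any two Gaussian measures on $\cH$ have an optimal coupling that is induced by a Borel map from one of them to the other.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:monge}]
Exchanging $\A$ and $\B$ exchanges $\cE$ and $\cF$, and either $\dim\cF\le\dim\cE$ or $\dim\cE\le\dim\cF$. For centered measures, Proposition~\ref{prop:extension} supplies the Borel map. Translating the measures to have means $a$ and $b$ adds the constant $\|a-b\|^2$ to the cost of every coupling, which gives the general case.
\end{proof}

\begin{remark}
Two further criteria of \cite{YZ} follow at once.
\begin{enumerate}
\item If $\cF=\{0\}$, there is exactly one isometry $\cF\to\cE$. Otherwise, any such isometry $\m Z$ gives a second one, $-\m Z$. So there is exactly one optimal pre-pushforward if and only if $\cR(\B^{1/2})\cap\cN(\A)=\{0\}$.
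\item If $\cH=\mathbb R^n$, then \eqref{eq:split} gives $\dim\cE=\rk\A-|I|$ and $\dim\cF=\rk\B-|I|$. So $\A\leadsto\B$ if and only if $\rk\B\le\rk\A$.
\end{enumerate}
\end{remark}

\begin{example}
Take $\A=\diag(4,1,0)$ and $\B=\diag(0,0,1)$, a pair from \cite[Example 3.1]{YZ}. Here $\m K=\m 0$, so $\cE$ is the plane $x_3=0$ and $\cF$ is the third axis. An isometry $\m Z$ sends $(0,0,1)$ to a unit vector $(\cos\theta,\sin\theta,0)$, and \eqref{eq:param} gives
\[
\m T(x_1,x_2,0)=(0,\ 0,\ \tfrac12x_1\cos\theta+x_2\sin\theta).
\]
A plane does not embed isometrically in a line, so there is no linear optimal map in the opposite direction.
\end{example}

\subsection{Block Form}

It remains to express \eqref{eq:param} in the notation of \cite{YZ}. Put $\cH_1:=\cH_{\A}$ and $\cH_2:=\cN(\A)$, with projections $\m\Pi_1,\m\Pi_2$. Let $\A_{11}:=\A|_{\cH_1}$ and $\B_{jk}:=\m\Pi_j\B|_{\cH_k}$. For an s.p.d. operator $\m D$, let $\m D^{\dagger/2}$ be the Moore--Penrose inverse of $\m D^{1/2}$. We use only the fact that $\m D^{\dagger/2}\m D^{1/2}$ is the projection onto $\overline{\cR(\m D)}$. The Schur complement is the operator on $\cH_2$ defined in \cite{YZ} by
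\[
\B/\A:=\B_{22}-(\B_{11}^{\dagger/2}\B_{12})^*(\B_{11}^{\dagger/2}\B_{12}).
\]
Step~1 below shows that it is well defined, and recovers its classical description as a shorted operator \cite{AT}.

\begin{proposition}[Block Formula]\label{prop:block}
The optimal pre-pushforwards from $\A$ to $\B$ are exactly the maps
\begin{equation}\label{eq:block}
\m T=\begin{pmatrix}
\A_{11}^{\dagger/2}(\A_{11}^{1/2}\B_{11}\A_{11}^{1/2})^{1/2}\A_{11}^{\dagger/2}\\[3pt]
\big[(\A_{11}^{1/2}\B_{11}\A_{11}^{1/2})^{\dagger/2}\A_{11}^{1/2}\B_{12}+\m U_{12}(\B/\A)^{1/2}\big]^*\A_{11}^{\dagger/2}
\end{pmatrix}
:\cR(\A^{1/2})\to\cH_1\oplus\cH_2,
\end{equation}
where $\m U_{12}$ is an isometry from $\overline{\cR(\B/\A)}$ into $\cN(\B_{11}^{1/2}\A_{11}^{1/2})$, extended by zero to $\cH_2$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $\m D:=\A_{11}^{1/2}\B_{11}\A_{11}^{1/2}=\m K^*\m K|_{\cH_1}$. Then $\m D^{1/2}=\sum_i\sigma_ie_i\otimes e_i$ and $\cN(\B_{11}^{1/2}\A_{11}^{1/2})=\cN(\m D)=\cE$. Let $\m L_j:=\B^{1/2}|_{\cH_j}:\cH_j\to\cH_{\B}$, so that $\B_{jk}=\m L_j^*\m L_k$.

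\smallskip\noindent
(Step 1) \emph{The parameter.} By Lemma~\ref{lem:factor}, $\m L_1=\m S\B_{11}^{1/2}$ for an isometry $\m S$ from $\overline{\cR(\B_{11})}$ onto $\overline{\cR(\m L_1)}=\overline{\cR(\m K)}=\cH_{\B}\ominus\cF$. Hence $\B_{12}=\B_{11}^{1/2}\m S^*\m L_2$, so $\B_{11}^{\dagger/2}\B_{12}=\m S^*\m L_2$ and
\[
\B/\A=\m L_2^*(\m I-\m S\m S^*)\m L_2=(\m\Pi_{\cF}\m L_2)^*(\m\Pi_{\cF}\m L_2).
\]
Since $\m\Pi_{\cF}\m L_1=\m 0$, the range of $\m\Pi_{\cF}\m L_2$ is $\m\Pi_{\cF}\cR(\B^{1/2})$, which is dense in $\cF$. By Lemma~\ref{lem:factor} again, $\m\Pi_{\cF}\m L_2=\m J(\B/\A)^{1/2}$ for an isometry $\m J$ from $\overline{\cR(\B/\A)}$ onto $\cF$. As $\m Z$ runs over the isometries $\cF\to\cE$, the product $\m U_{12}:=\m Z\m J$ therefore runs over the isometries in the statement, and
\[
\m Z\m L_2=\m Z\m\Pi_{\cF}\m L_2=\m U_{12}(\B/\A)^{1/2}.
\]

\smallskip\noindent
(Step 2) \emph{The two rows.} Formula \eqref{eq:param} says that $\m T=\m M\A_{11}^{\dagger/2}$, where $\m M:=\B^{1/2}(\m W+\m Z)^*$ on $\cH_1$. Since $\m Z\m K=\m 0$, we have $\A^{1/2}\m M=(\m W\m K)^*=\m D^{1/2}$ on $\cH_1$. Hence
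\[
\m\Pi_1\m M=\A_{11}^{\dagger/2}\m D^{1/2}.
\]
Next, $\m D^{1/2}\m W\m L_2=\m K^*\m L_2=\A_{11}^{1/2}\B_{12}$, and $\m W$ takes values in $\overline{\cR(\m D)}$. Hence
\[
(\m\Pi_2\m M)^*=\m W\m L_2+\m Z\m L_2=\m D^{\dagger/2}\A_{11}^{1/2}\B_{12}+\m U_{12}(\B/\A)^{1/2}.
\]
These two identities turn \eqref{eq:param} into \eqref{eq:block}, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{remark}
Step~1 shows that $\rk(\B/\A)=\dim\cF$, and by symmetry $\rk(\A/\B)=\dim\cE$. The criterion \eqref{eq:dim} can therefore be written as
\[
\A\leadsto\B\quad\Longleftrightarrow\quad\rk(\B/\A)\le\rk(\A/\B),
\]
and there is exactly one optimal pre-pushforward if and only if $\B/\A=\m 0$.
\end{remark}

\end{document}
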